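\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{c_{\textup{LLW}}}
\newcommand{\tcL}{\tilde c_{\textup{LLW}}}
\newcommand{\hcL}{\hat c_{\textup{LLW}}}
\newcommand{\cn}{c_{\textup{nlp}}}
\newcommand{\ep}{\varepsilon}

\title[Spreading of two competing species: an elementary proof]
{Asymptotic spreading of two competing species with three fronts: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Liu and Lam that determines the three
spreading speeds of two weakly competing species entering an empty habitat. The lower
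bound for the nonlocally pulled speed comes from moving a cosine bump along two line
segments. The upper bound comes from one smooth super-solution, the minimal traveling
wave plus a small explicit correction. We use no Hamilton--Jacobi equation, no gluing of
super- or sub-solutions, and no asymptotic expansion of traveling waves. Linear
determinacy is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lotka--Volterra competition-diffusion system
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t u-\partial_{xx}u=u(1-u-av) & \text{in }(0,\infty)\times\R,\\
\partial_t v-d\,\partial_{xx}v=rv(1-bu-v) & \text{in }(0,\infty)\times\R,\\
(u,v)(0,\cdot)=(u_0,v_0)\in C(\R;[0,1])^2,
\end{cases}
\end{equation}
with $d,r>0$ and $a,b\in(0,1)$. Its constant equilibria are $(0,0)$, $(1,0)$, $(0,1)$ and
the coexistence state
\[
(k_1,k_2)=\Big(\frac{1-a}{1-ab},\frac{1-b}{1-ab}\Big).
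\]
When one species already occupies the line, the invasion of the other is described by
the following classical result. It defines the constants that enter the main theorem.

\begin{theorem}[Lewis, Li and Weinberger \cite{LLW,LWL}]\label{thm:LLW}
There is a number $\cL\in[2\sqrt{1-a},2]$, depending on $d,r,a,b$, with the following
properties.
\begin{itemize}
\item[(a)] Let $(u_0,v_0)=(\rho_1,1-\rho_2)$, where $0\le\rho_i<1$ have compact support
and $\rho_1\not\equiv0$. As $t\to\infty$, the solution tends to $(k_1,k_2)$ uniformly in
$|x|<ct$ if $0<c<\cL$, and to $(0,1)$ uniformly in $|x|>ct$ if $c>\cL$.
\item[(b)] The system has a traveling wave $(\varphi,\psi)(x-\cL t)$, with $\varphi$
nonincreasing, $\psi$ nondecreasing, $(\varphi,\psi)(-\infty)=(k_1,k_2)$ and
$(\varphi,\psi)(\infty)=(0,1)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:sym}
The pair
\begin{equation}\label{eq:sym}
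(\hat u,\hat v)(t,x)=(v,u)\big(t/r,\,-\sqrt{d/r}\;x\big)
\end{equation}
solves \eqref{eq:sys} with $(1/d,1/r,b,a)$ in place of $(d,r,a,b)$. A speed $\xi$ for
$(\hat u,\hat v)$ corresponds to the speed $-\sqrt{dr}\,\xi$ for $(u,v)$. Let $\hcL$ be
the constant of Theorem \ref{thm:LLW} for the new parameters. Then $v$ invades $(1,0)$,
in the sense of Theorem \ref{thm:LLW}(a), at the speed
$\tcL=\sqrt{dr}\,\hcL\in[2\sqrt{dr(1-b)},2\sqrt{dr}]$.
\end{remark}

Shigesada and Kawasaki \cite[Ch.~7]{SK} asked what happens when both species advance into
empty territory. As in \cite{LLL1}, we take initial data such that
\[
(\mathrm H_\infty)\quad
\begin{cases}
u_0\ge\theta_0\text{ on }(-\infty,0]\text{ and }u_0=0\text{ on }[x_0,\infty),
\text{ for some }\theta_0,x_0>0;\\
v_0\not\equiv0,\text{ and the support of }v_0\text{ is compact.}
\end{cases}
\]
For $dr>1$ the species $v$ goes first, and the difficulty is to find the speed of $u$.
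Lin and Li \cite{LinLi} gave bounds for it when both data have compact support. Holzer and
Scheel \cite{HS} showed, for triangular systems, that a leading front can accelerate a
second front even though the distance between them grows linearly. Girardin and Lam
\cite{GL} obtained the exact speed for $a<1<b$ by assembling global super- and
sub-solutions from several pieces, and called the accelerated front \emph{nonlocally
pulled}.

The case $a,b<1$ was solved by Liu, Liu and Lam \cite{LLL1}. They pass to
Hamilton--Jacobi equations with discontinuous coefficients and solve these through a
control representation. They then compare $(u,v)$ with traveling waves of a perturbed
system, using the exact decay rate of those waves and the continuity of the minimal speed
in the parameters. Their sequel \cite{LLL2}, on exponentially decaying data, replaces the
control representation by a comparison theorem for viscosity solutions. The survey
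\cite{LWY} describes the approaches of both \cite{GL} and \cite{LLL1,LLL2}.

For a single KPP equation in a shifting environment, nonlocally pulled speeds have been
computed by Hamilton--Jacobi methods \cite{LY} and also by direct comparison; see
\cite{GGM}, \cite[Section 2]{GG} and \cite{JW}. Such scalar results do not supply the
upper bound for \eqref{eq:sys}, because $\cL$ may exceed the linear speed $2\sqrt{1-a}$
\cite{HH}. For the system with $a<1<b$, Giletti and Guo \cite[Section 3]{GG} build on the
construction of \cite{GL}.

Our purpose is to derive the theorem of \cite{LLL1} from Theorem \ref{thm:LLW}, using
only the maximum principle and interior parabolic estimates.

\subsection{Main result}
We prove the following statement.

\begin{theorem}[Liu, Liu and Lam \cite{LLL1}]\label{thm:main}
Let $dr>1$, and let $(u,v)$ solve \eqref{eq:sys} with data satisfying
$(\mathrm H_\infty)$. Put
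\[
c_1=2\sqrt{dr},\qquad c_2=\max\{\cL,\cn\},\qquad c_3=-\tcL,
\]
where
\[
\cn=\begin{cases}
\sqrt{dr}-\sqrt a+\dfrac{1-a}{\sqrt{dr}-\sqrt a}&\text{if }\sqrt{dr}\le\sqrt a+\sqrt{1-a},\\[2mm]
2\sqrt{1-a}&\text{otherwise.}
\end{cases}
\]
Then
\begin{itemize}
\item[(a)] $c_3\le-2\sqrt{dr(1-b)}<0<2\sqrt{1-a}\le c_2\le2<c_1$;
\item[(b)] for every small $\eta>0$,
\[
\begin{cases}
\lim\limits_{t\to\infty}\ \sup\limits_{x>(c_1+\eta)t}\big(|u|+|v|\big)=0,\\
\lim\limits_{t\to\infty}\ \sup\limits_{(c_2+\eta)t<x<(c_1-\eta)t}\big(|u|+|v-1|\big)=0,\\
\lim\limits_{t\to\infty}\ \sup\limits_{(c_3+\eta)t<x<(c_2-\eta)t}\big(|u-k_1|+|v-k_2|\big)=0,\\
\lim\limits_{t\to\infty}\ \sup\limits_{x<(c_3-\eta)t}\big(|u-1|+|v|\big)=0.
\end{cases}
\]
\end{itemize}
\end{theorem}

To handle both cases of $\cn$ at once, we write $\sigma=\sqrt{dr}$ and
\begin{equation}\label{eq:f}
f(s)=\min_{0<\lambda\le s-\sqrt a}\Big(\lambda+\frac{1-a}{\lambda}\Big)\qquad\text{for }s\ge1.
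\end{equation}
Then $\cn=f(\sigma)$. The function $f$ is continuous, and $f(s)=2\sqrt{1-a}$ for
$s\ge\sqrt a+\sqrt{1-a}$. The choice $\lambda=1-\sqrt a$ shows that $f\le2$. Together with
the bounds on $\cL$ and $\tcL$, this proves part (a).

\subsection{Outline of main ideas}
Most of the work lies in the two bounds for $c_2$.
\begin{enumerate}
\item For the lower bound, we carry a bump under $u$ along a ray just ahead of the front
of $v$, where its height decays exponentially. We then slow it down to the speed
$2(\sigma-\sqrt a)$, at which its height grows. The loss is recovered when the bump
reaches the ray $x=\cn t$. This broken path is the minimizer computed in \cite{LLL1}, but
we do not need to know that it is optimal. Moving bumps are a classical tool; compare
\cite{AW} and, for nonlocal pulling, \cite{GL,GGM}.

\item For the upper bound, we compare $(u,v)$ with a front in a sector $0\le x\le2st$,
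$1<s<\sigma$, as is done in \cite[Lemma 2.4]{LLL1}. Two changes make this short. First,
on the right edge of the sector the bound $u(t,2st)\le Ce^{-(s^2-1)t}$, which ignores
competition, is enough once we let $s\uparrow\sigma$. No large deviation analysis is
therefore needed. Second, we add a tail with the required decay rate to the minimal wave
by hand. Running the wave slightly faster absorbs the error. Trading a small additive
perturbation for a shift of the wave is an idea of Fife and McLeod \cite{FM}, used with
exponential weights by Rothe \cite{Rothe}.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:2} finds $c_1$ and reduces the theorem to deciding along which rays each
species survives. Section \ref{sec:3} bounds $c_2$ from below. Section \ref{sec:4} bounds
$c_2$ and $|c_3|$ from above and concludes the proof. The super-solution is verified in
Appendix \ref{sec:A}.

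\section{Preliminaries}\label{sec:2}

Solutions of \eqref{eq:sys} take values in $[0,1]^2$, and under $(\mathrm H_\infty)$ both
components are positive for $t>0$. We write $(u_1,v_1)\preceq(u_2,v_2)$ if $u_1\le u_2$
and $v_1\ge v_2$. The system is cooperative in $(u,-v)$, so nonnegative sub- and
super-solutions obey the comparison principle for this order \cite[Ch.~3]{PW}.

For a bounded function $w(t,x)$ and a speed $\xi\in[-\infty,\infty]$, define
\[
w^*(\xi)=\limsup_{t\to\infty,\ x/t\to\xi}w(t,x),\qquad
w_*(\xi)=\liminf_{t\to\infty,\ x/t\to\xi}w(t,x).
\]
These are half-relaxed limits in the sense of \cite{BP}; we apply them to the densities
themselves. Since $[-\infty,\infty]$ is compact, every closed interval
$I\subset[-\infty,\infty]$ with nonempty interior satisfies
\begin{equation}\label{eq:unif}
\inf_Iw_*\le\liminf_{t\to\infty}\inf_{x/t\in I}w(t,x)
\le\limsup_{t\to\infty}\sup_{x/t\in I}w(t,x)\le\sup_Iw^*.
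\end{equation}

The estimates of this section are of a standard kind; compare \cite[Section 2]{LLL1}.

\begin{proposition}\label{prop:rough}
Assume $dr>1$ and $(\mathrm H_\infty)$. Then
\begin{itemize}
\item[(i)] $u^*=0$ on $(2,\infty]$, and $v^*=0$ on $(c_1,\infty]$;
\item[(ii)] $v_*>0$ on $(c_3,c_1)$;
\item[(iii)] if $c>0$ and $\liminf_{t\to\infty}u(t,ct)>0$, then $u_*>0$ on $[-\infty,c)$;
\item[(iv)] $u_*>0$ on $[-\infty,\cL)$.
\end{itemize}
\end{proposition}

We first give two lemmas. The first identifies the limit along a ray once it is known
which species are present there.

\begin{lemma}\label{lem:ray}
For any solution of \eqref{eq:sys}, the following hold at each $\xi\in[-\infty,\infty]$.
\begin{itemize}
\item[(a)] If $v_*>0$, then $u^*\le k_1$ and $v_*\ge k_2$. If also $u^*=0$, then $v_*=1$.
\item[(b)] If $u_*>0$, then $v^*\le k_2$ and $u_*\ge k_1$. If also $v^*=0$, then $u_*=1$.
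\end{itemize}
\end{lemma}

\begin{proof}
Let $t_n\to\infty$ and $x_n/t_n\to\xi$. By interior estimates, a subsequence of
$(u,v)(t_n+\cdot,x_n+\cdot)$ converges in $C^{1,2}_{\rm loc}(\R^2)$ to a solution $(U,V)$
of the system. Since $(x_n+x)/(t_n+t)\to\xi$ for each fixed $(t,x)$, we have $U\le u^*$
and $V\ge v_*$ on $\R^2$.

If the sequence is chosen so that $u(t_n,x_n)\to u^*$, then $U$ has a maximum at the
origin, where
\[
0\le\partial_tU-\partial_{xx}U\le u^*(1-u^*-av_*).
\]
Hence $u^*\le1-av_*$, an inequality which is also true when $u^*=0$. If instead
$v(t_n,x_n)\to v_*>0$, then $V$ has a minimum at the origin, where
\[
0\ge\partial_tV-d\,\partial_{xx}V\ge rv_*(1-bu^*-v_*).
\]
Hence $v_*\ge1-bu^*$. The two inequalities give $u^*\le1-a+abu^*$, that is, $u^*\le k_1$.
The rest of (a) follows from $v_*\ge1-bu^*$. Exchanging the species gives (b).
\end{proof}

The second lemma carries a lower bound along a line. For $L>0$ and a positive continuous
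function $w$, let
\[
[w](t,x)=\inf_{|y|<L}\frac{w(t,x+y)}{\cos\omega y},\qquad\text{where }\omega=\frac{\pi}{2L}.
\]
This is the height of the tallest cosine bump centered at $x$ that fits under
$w(t,\cdot)$. Clearly $0<[w]\le w$.

\begin{lemma}\label{lem:bump}
Let $D,K,L>0$, $c\ge0$ and $m,\gamma\in\R$ satisfy
\begin{equation}\label{eq:gamma}
\gamma<m-\frac{c^2}{4D}-D\omega^2.
\end{equation}
There is $\kappa>0$, depending only on these numbers, with the following property. If
$X(t)$ is affine with slope $c$, and if $0<w\le1$ satisfies
\[
\partial_tw-D\,\partial_{xx}w\ge w(m-Kw)\qquad\text{for }t\ge t_0,\ |x-X(t)|\le L,
\]
then
\[
[w](t_1,X(t_1))\ge\kappa\min\big\{1,\ e^{\gamma(t_1-t_0)}[w](t_0,X(t_0))\big\}
\qquad\text{for all }t_1\ge t_0.
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ so that \eqref{eq:gamma} holds with $m-K\delta$ in place of $m$.
For $t_0\le t\le t_1$ and $y=x-X(t)\in[-L,L]$, set
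\[
\underline w=\theta e^{\gamma(t-t_0)}e^{-\frac{c(y+L)}{2D}}\cos\omega y,\qquad
\theta=\delta\min\big\{e^{-\gamma(t_1-t_0)},\ [w](t_0,X(t_0))\big\}.
\]
The factor $\theta e^{\gamma(t-t_0)}$ is at most $\delta$ at $t_0$ and at $t_1$, hence in
between. So $0\le\underline w\le\delta$, and
\[
\partial_t\underline w-D\,\partial_{xx}\underline w
=\Big(\gamma+\frac{c^2}{4D}+D\omega^2\Big)\underline w\le\underline w(m-K\underline w).
\]
Also $\underline w\le w$ for $t=t_0$ and for $y=\pm L$. By comparison $\underline w\le w$
at $t=t_1$, which gives the claim with $\kappa=\delta e^{-cL/D}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
\textbf{Step 1.} We prove (i). Since $\partial_tu-\partial_{xx}u\le u$ and $u_0=0$ on
$[x_0,\infty)$, comparison gives
\begin{equation}\label{eq:exp}
u(t,x)\le e^{-s(x-x_0)+(s^2+1)t}\qquad\text{for every }s>0.
\end{equation}
Taking $s=1$ shows that $u^*=0$ on $(2,\infty]$. In the same way
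$v\le Ce^{-\sqrt{r/d}\,(x-c_1t)}$, so $v^*=0$ on $(c_1,\infty]$.

\smallskip\noindent\textbf{Step 2.} We prove (ii). Let $c\in(2,c_1)$ and $c'\in(c_3,0)$.
Since $c^2/(4d)<r$, we can choose $m<r$ and $L$ so that \eqref{eq:gamma} holds with $D=d$
and $\gamma=0$. By (i), $r(1-bu)\ge m$ for $|x-ct|\le L$ and $t$ large. Lemma
\ref{lem:bump}, with $K=r$, then gives $\liminf_{t\to\infty}v(t,ct)>0$. Next,
$(u_0,v_0)\preceq(1,v_0/2)$, so Remark \ref{rmk:sym} gives
$\liminf_{t\to\infty}v(t,c't)>0$.

Consequently $v\ge\delta$ on the parabolic boundary of $\{t\ge1,\ c't\le x\le ct\}$, for
some $\delta\in(0,1-b)$. Since $\partial_tv-d\,\partial_{xx}v\ge rv(1-b-v)$, comparison
with the constant $\delta$ shows that $v\ge\delta$ throughout this set. Thus $v_*>0$ on
$(c',c)$, and (ii) follows.

\smallskip\noindent\textbf{Step 3.} We prove (iii) and (iv). The hypothesis of (iii) and
$(\mathrm H_\infty)$ give $u\ge\delta$ on the parabolic boundary of
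$\{t\ge0,\ x\le ct\}$, for some $\delta\in(0,1-a)$. Since $u$ is bounded and
\begin{equation}\label{eq:ukpp}
\partial_tu-\partial_{xx}u\ge u(1-a-u)\qquad\text{in }(0,\infty)\times\R,
\end{equation}
we get $u\ge\delta$ throughout this set, which proves (iii). Finally,
$(\rho_1,1)\preceq(u_0,v_0)$ for some $\rho_1$ as in Theorem \ref{thm:LLW}(a). So (iii)
applies to every $c\in(0,\cL)$, which proves (iv).
\end{proof}

\section{Estimating $c_2$ from below via a broken path}\label{sec:3}

In this section we apply Lemma \ref{lem:bump} twice in succession.

\begin{proposition}\label{prop:lower}
Assume $dr>1$ and $(\mathrm H_\infty)$. Then $u_*>0$ on $[-\infty,c_2)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:rough}(iv) we may assume that $c_2=\cn>\cL\ge2\sqrt{1-a}$. Then
$\lambda=\sigma-\sqrt a$ lies in $(0,\sqrt{1-a})$, and $\lambda\cn=\lambda^2+1-a$. Hence
\begin{equation}\label{eq:rates}
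\begin{aligned}
\alpha_0&:=\sigma^2-1=\lambda(2\sigma-\cn)>0,\\
\beta_0&:=1-a-\lambda^2=\lambda(\cn-2\lambda)>0.
\end{aligned}
\end{equation}
Fix $s>\sigma$, $\alpha>s^2-1$ and $\beta\in(0,\beta_0)$. Choose $m<1$ and $L$ such that
\[
-\alpha<m-s^2-\omega^2\qquad\text{and}\qquad\beta<1-a-\lambda^2-\omega^2.
\]
We use Lemma \ref{lem:bump} with this $L$ and with $D=K=1$.

\smallskip\noindent\textbf{Step 1.} We follow the ray $x=2st$. Since $2s>c_1$,
Proposition \ref{prop:rough}(i) provides $t_0>0$ such that $1-av\ge m$ for $t\ge t_0$ and
$|x-2st|\le L$. The lemma, with $c=2s$ and $\gamma=-\alpha$, gives $\kappa_1>0$ such that
\[
[u](\tau,2s\tau)\ge\kappa_1e^{-\alpha\tau}\qquad\text{for all }\tau\ge t_0.
\]

\smallskip\noindent\textbf{Step 2.} We leave the ray at time $\tau$, with speed
$2\lambda$. By \eqref{eq:ukpp}, the lemma applies with $c=2\lambda$, $\gamma=\beta$ and
$1-a$ in place of $m$. It gives $\kappa_2>0$, independent of $\tau$, such that
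\[
u\big(t,\,2s\tau+2\lambda(t-\tau)\big)\ge
\kappa_2\min\big\{1,\ \kappa_1e^{\beta(t-\tau)-\alpha\tau}\big\}
\qquad\text{for all }t\ge\tau\ge t_0.
\]
For large $t$ take $\tau=\beta t/(\alpha+\beta)$. The exponent vanishes, so
\[
\liminf_{t\to\infty}u(t,\bar ct)>0,\qquad\text{where }
\bar c=\frac{2(s\beta+\lambda\alpha)}{\alpha+\beta}.
\]
By Proposition \ref{prop:rough}(iii), $u_*>0$ on $[-\infty,\bar c)$. It remains to let
$(s,\alpha,\beta)\to(\sigma,\alpha_0,\beta_0)$. By \eqref{eq:rates},
\[
\bar c\ \longrightarrow\
\frac{\sigma(\cn-2\lambda)+\lambda(2\sigma-\cn)}{\sigma-\lambda}=\cn.\qedhere
\]
\end{proof}

\section{Estimating $c_2$ and $|c_3|$ from above}\label{sec:4}

The next two results hold for all $d,r>0$, so they also apply to the pair \eqref{eq:sym}.
Let $(\varphi,\psi)$ be the wave of Theorem \ref{thm:LLW}(b).

\begin{lemma}\label{lem:super}
Let $\lambda>0$, $c>\max\{\cL,\ \lambda+(1-a)/\lambda\}$ and $g(z)=1/(1+e^{\lambda z})$.
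For all small $\ep>0$, the functions
\[
\Phi=\varphi+\ep g\qquad\text{and}\qquad\Psi=\psi-\ep
\]
are positive and satisfy, on $\R$,
\begin{align*}
R_1&:=\Phi''+c\Phi'+\Phi(1-\Phi-a\Psi)\le0,\\
R_2&:=d\Psi''+c\Psi'+r\Psi(1-b\Phi-\Psi)\ge0.
\end{align*}
That is, $(\Phi,\Psi)(x-ct-h)$ is a super-solution of \eqref{eq:sys} for the order
$\preceq$, for every $h\in\R$.
\end{lemma}

The proof is a direct computation, carried out in Appendix \ref{sec:A}.

\begin{proposition}\label{prop:upper}
Let $(u,v)$ solve \eqref{eq:sys} with $u_0=0$ on some half-line $[x_0,\infty)$. If $s>1$
and $v_*>0$ on $[0,2s]$, then
\[
u^*=0\qquad\text{on }\big(\max\{\cL,f(s)\},\infty\big].
\]
\end{proposition}

\begin{proof}
The bound \eqref{eq:exp} holds here too, so $u^*=0$ on $(2,\infty]$. It is therefore
enough to fix $c$ with $\max\{\cL,f(s)\}<c<2s$ and to show that $u^*=0$ on $(c,2s)$. Let
$\lambda\in(0,s-\sqrt a]$ attain the minimum in \eqref{eq:f}, and take $g$, $\ep$, $\Phi$
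and $\Psi$ from Lemma \ref{lem:super}.

\smallskip\noindent\textbf{Step 1.} We find $T>0$ such that, for all $t\ge T$,
\begin{align}
(u,v)(t,x)&\preceq(k_1+\ep/2,\ k_2-\ep/2)\qquad\text{for }0\le x\le2st,\label{eq:inside}\\
(u,v)(t,2st)&\preceq\big(\ep g((2s-c)t),\ 1-\ep\big).\label{eq:edge}
\end{align}
Lemma \ref{lem:ray}(a) and \eqref{eq:unif} give \eqref{eq:inside}. Since $u^*(2s)=0$, the
same lemma gives $v_*(2s)=1$, and hence the bound for $v$ in \eqref{eq:edge}. For $u$, we
have
\[
u(t,2st)\le e^{sx_0}e^{-(s^2-1)t}\qquad\text{and}\qquad
g((2s-c)t)\ge\tfrac12e^{-\lambda(2s-c)t},
\]
the first by \eqref{eq:exp}. The first exponential decays faster. Indeed,
$\lambda c>\lambda^2+1-a$ and $s-\lambda\ge\sqrt a$, so
\[
\lambda(2s-c)<s^2-1+a-(s-\lambda)^2\le s^2-1.
\]

\smallskip\noindent\textbf{Step 2.} We compare in $\Omega=\{t\ge T,\ 0\le x\le2st\}$.
Since $(\Phi,\Psi)(-\infty)=(k_1+\ep,k_2-\ep)$, there is $h>0$ such that
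\[
(k_1+\ep/2,\ k_2-\ep/2)\preceq(\Phi,\Psi)(z)\qquad\text{for }z\le2sT-h.
\]
By \eqref{eq:inside}, the inequality
\[
(u,v)(t,x)\preceq(\Phi,\Psi)(x-ct-h)
\]
holds on the sides $t=T$ and $x=0$ of $\Omega$. It holds on the side $x=2st$ by
\eqref{eq:edge}, because $\Phi\ge\ep g$, $g$ is decreasing and $\Psi\le1-\ep$. By Lemma
\ref{lem:super} it holds in all of $\Omega$. As $\Phi(\infty)=0$, we conclude that $u^*=0$
on $(c,2s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) was proved after \eqref{eq:f}. By Proposition \ref{prop:rough}(ii), Proposition
\ref{prop:upper} applies for every $s\in(1,\sigma)$. Letting $s\uparrow\sigma$ gives
$u^*=0$ on $(c_2,\infty]$.

Now consider the pair \eqref{eq:sym}. The function $\hat u(0,\cdot)$ has compact support,
and $\hat v_*(\xi)=u_*(-\sigma\xi)>0$ for all $\xi\ge0$ by Proposition
\ref{prop:rough}(iv). So Proposition \ref{prop:upper} applies to $(\hat u,\hat v)$ for
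every $s>1$, with $b$ in place of $a$ in \eqref{eq:f}. For large $s$ that minimum equals
$2\sqrt{1-b}\le\hcL$. Hence $\hat u^*=0$ on $(\hcL,\infty]$, which means that $v^*=0$ on
$[-\infty,c_3)$.

Together with Propositions \ref{prop:rough} and \ref{prop:lower}, this gives the two
middle rows of the table below. The last row follows from Lemma \ref{lem:ray}.
\[
\begin{array}{c|cccc}
\xi&[-\infty,c_3)&(c_3,c_2)&(c_2,c_1)&(c_1,\infty]\\ \hline
u&u_*>0&u_*>0&u^*=0&u^*=0\\
v&v^*=0&v_*>0&v_*>0&v^*=0\\ \hline
(u_*,v_*)=(u^*,v^*)&(1,0)&(k_1,k_2)&(0,1)&(0,0)
\end{array}
\]
Part (b) follows by applying \eqref{eq:unif} to $u$ and $v$ on the intervals
$[-\infty,c_3-\eta]$, $[c_3+\eta,c_2-\eta]$, $[c_2+\eta,c_1-\eta]$ and $[c_1+\eta,\infty]$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:super}}\label{sec:A}

Write $c_0=\cL$, $F=1-\varphi-a\psi$ and $G=1-b\varphi-\psi$. The wave satisfies
\begin{equation}\label{eq:wave}
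\varphi''+c_0\varphi'+F\varphi=0,\qquad d\psi''+c_0\psi'+rG\psi=0,
\end{equation}
and $F(-\infty)=G(\pm\infty)=0$, $F(\infty)=1-a$.

\begin{proof}[Proof of Lemma \ref{lem:super}]
\textbf{Step 1.} We show that $\varphi'<0<\psi'$ on $\R$ and that
$\liminf_{z\to\infty}(-\varphi'/\varphi)>0$.

Differentiating \eqref{eq:wave}, we find that $p=-\varphi'\ge0$ and $q=\psi'\ge0$ satisfy
\begin{align*}
p''+c_0p'+(F-\varphi)p&=-a\varphi q\le0,\\
dq''+c_0q'+r(G-\psi)q&=-rb\psi p\le0.
\end{align*}
Neither vanishes identically, because $k_1>0$ and $k_2<1$. By the strong maximum
principle both are positive. In particular $\varphi>0$. The function $y=-\varphi'/\varphi$
satisfies $y'+c_0y=y^2+F\ge F$, so $\liminf_{z\to\infty}y\ge(1-a)/c_0>0$.

\smallskip\noindent\textbf{Step 2.} We compute $R_1$ and $R_2$. Put $E=g''+cg'+Fg$. Since
$1-\Phi-a\Psi=F-\ep(g-a)$ and $1-b\Phi-\Psi=G+\ep(1-bg)$, the equations \eqref{eq:wave}
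give
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&=(c-c_0)\varphi'+\ep\big[E-(g-a)\Phi\big],\\
R_2&=(c-c_0)\psi'+\ep r\big[(1-bg)\Psi-G\big].
\end{aligned}
\end{equation}
As $z\to-\infty$, we have $g\to1$, $\varphi\to k_1$ and $E\to0$. As $z\to\infty$, we have
$E/g\to\lambda^2-c\lambda+1-a<0$. Using also Step 1, we can fix $Z,\mu>0$, independent of
$\ep$, such that
\begin{alignat}{2}
&G\le(1-b)k_2/2&\qquad&\text{for }|z|\ge Z,\label{eq:t1}\\
&g\ge a\ \text{ and }\ E\le(g-a)\varphi&&\text{for }z\le-Z,\label{eq:t2}\\
&E\le-\mu g\ \text{ and }\ (c-c_0)\varphi'\le-\mu\varphi&&\text{for }z\ge Z.\label{eq:t3}
\end{alignat}

\smallskip\noindent\textbf{Step 3.} We check the signs. Let $0<\ep\le\min\{\mu,k_2/2\}$.
Then $\Psi\ge k_2/2$, so \eqref{eq:t1} gives $R_2\ge0$ for $|z|\ge Z$. Since
$\Phi\ge\varphi$, \eqref{eq:t2} gives $R_1\le0$ for $z\le-Z$. For $z\ge Z$, we use
\eqref{eq:t3} and $-(g-a)\Phi\le\Phi=\varphi+\ep g$ to get
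\[
R_1\le-\mu\varphi-\ep\mu g+\ep\Phi=(\ep-\mu)\Phi\le0.
\]
On $[-Z,Z]$ the brackets in \eqref{eq:R} are bounded uniformly in $\ep$, while $-\varphi'$
and $\psi'$ have positive minima. Since $c>c_0$, we have $R_1<0<R_2$ there once $\ep$ is
small enough.
\end{proof}

\end{document}
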